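# The Yang–Mills measure and stable bundles over compact Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Yang–Mills random holonomy on a compact Riemann surface determines a holomorphic principal bundle, which is almost surely stable in genus at least two. For the unitary groups we prove an exact formula for its law. Once the measure is weighted by the Gram determinant of the Higgs fields, the bundle is distributed according to a multiple of the Atiyah–Bott–Goldman volume, at every temperature. It follows that the law has a positive density, locally bounded on very stable bundles. For coprime rank and degree it converges in total variation to the normalized symplectic volume as the temperature tends to zero.

## Introduction

The Yang–Mills measure gives a meaning to the expression $e^{-\|F_A\|^2/2T}DA$ on the space of connections over a surface. It was constructed as the law of a random holonomy by Gross, King and Sengupta [GKS], Driver [Dr], Sengupta [Se1] and Lévy [L1]. In [L2], Lévy built one measure $\mathbb P_{T,z}$ for each topological class $z$ of principal bundles, and showed that $z$ can be read almost surely from the holonomy.

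Over a Riemann surface, a connection determines much more than a topological class: it defines a holomorphic bundle. This is the basis of the work of Atiyah and Bott [AB]. The space of connections is Kähler, and a dense open part of it is fibred by complex gauge orbits over the moduli space $\mathcal N$ of stable bundles. Each fibre contains one minimum of the action up to gauge, by the theorem of Narasimhan and Seshadri [NS]. This picture underlies the formal computations of Witten [W2], Gawędzki and Kupiainen [GK], and Karabali and Nair [KN]. To our knowledge, it has not been shown that the actual measure lives on this fibration, and its image on $\mathcal N$ has not been described.

We address both questions. For every compact connected group, the random holonomy determines a holomorphic bundle $\mathcal E$ of class $z$, and $\mathcal E$ is almost surely stable in genus at least two (Theorems 3.1 and 3.4). For $U(N)$, the bundle carries two Hermitian metrics: the rough random metric $h$ preserved by the holonomy, and the Narasimhan–Seshadri metric $h_0$. Let $(\varphi_i)$ be a basis of $H^0(K\otimes\operatorname{End}\mathcal E)$ and set
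$$J=\frac{\det\langle\varphi_i,\varphi_j\rangle_{L^2(h)}}{\det\langle\varphi_i,\varphi_j\rangle_{L^2(h_0)}}.$$
Our main result, Theorem 4.1, states that for every $T>0$ and every Borel set $\mathcal Z\subset\mathcal N$,
$$\mathbb E\big[J\,\mathbf 1_{\{\mathcal E\in\mathcal Z\}}\big]=c_T\operatorname{Vol}(\mathcal Z),\qquad 0<c_T\le 1/W_T.$$
Here $\operatorname{Vol}$ is the symplectic volume and $W_T$ is Witten's partition function. Formally, this says that almost all complex gauge orbits have the same Yang–Mills mass. It is thus a theorem of Duistermaat–Heckman type [DH] for an infinite-dimensional measure.

The symplectic volume was previously known to appear in the limit $T\to0$, through the work of Witten [W1], Forman [Fo], Sengupta [Se2], and recently Dang and Nohra [DN2]. At positive temperature, Woodward [Wo] recovers the partition function from a localization formula taken as a definition. The measure has been realized as a random distribution by Chevyrev [Ch] on the torus, by Chevyrev, Klose and Mohamed [CKM] on the square, and in [DN1, CDGRT] on general surfaces in an axial-type gauge. We need a realization on an arbitrary bundle, and give one in Section 3.1. It is a variant of the multiscale gauge of [Ch], in a norm taken from [Ch, CCHS].

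The first section is deterministic and attaches a holomorphic bundle to a rough connection. The second treats the discrete theory. There the lifts to the universal cover used in [L2] become choices of logarithms, and turn the discrete measure into a mixture of Liouville measures on moduli spaces of parabolic bundles. In the third section we pass to the continuum and prove stability. In the fourth we prove the formula, by lifting the volume-preserving flows of $\mathcal N$ to flows which preserve the weighted measure. The main difficulty is to show that these flows almost surely never reach an unstable bundle.

The exact formula is proved for unitary groups only, and the constant $c_T$ is bounded but not computed.

## 1. The configuration space

Let $M$ be a closed connected Riemann surface of genus $g$, with canonical bundle $K$, a base point $o$, and a smooth area form $\sigma$ of total mass $S$. Let $G$ be a compact connected matrix group with a bi-invariant metric, Lie algebra $\mathfrak g$ and universal cover $\widetilde G$. Principal bundles come with a frame at $o$. The letters $c,C$ denote positive constants.

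### 1.1 Rough connections

Fix $\alpha\in(\frac12,1)$ and a finite cover of $M$ by open coordinate rectangles, each with closure inside a holomorphic chart. An *axis segment* is a horizontal or vertical segment of one of them. Trivialize a smooth bundle $P$ over each chart and set
$$\|A\|_\alpha=\sup_\ell\ |\ell|^{-\alpha}\Big|\int_\ell A\Big|,$$
where $\ell$ runs over axis segments. Let $\mathcal A$ be the completion of the smooth connections for this norm. Let $\mathcal X$ be their completion in the Hölder space $C^{\alpha-1}$.

For $A\in\mathcal A$, the primitive of each component in its own direction is jointly continuous, and $\alpha$-Hölder in that direction. Hence $\mathcal A\subset\mathcal X$. Parallel transport along an axis segment is defined by a Young differential equation, and is continuous in $A$ and in the segment. By mollification, $\mathcal A$ contains the continuous connections, and the piecewise smooth ones whose tangential components match along the edges.

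Since $2\alpha>1$, the product $C^\alpha\times C^{\alpha-1}\to C^{\alpha-1}$ is continuous. Two connections are *isomorphic* if some bundle isomorphism $k$ of class $C^\alpha$ satisfies $dk=kA-A'k$ in the charts. We write $[\mathcal U]$ for the set of connections isomorphic to an element of $\mathcal U$.

**Lemma 1.1.** *1. There is a countable family of loops at $o$, made of axis segments, with the following property. Two connections of class $\mathcal A$, possibly on different bundles, have the same holonomies along these loops if and only if they are related by an isomorphism preserving the frames at $o$.*

*2. For every ball of $\mathcal X$, the closure of $[B(A,\delta)]$ lies in $[B(A,2\delta)]$. The space of isomorphism classes of $\mathcal X$ is separable and metrizable.*

*Proof.* 1. Choose a countable set containing $o$ whose trace on each rectangle is a product of two dense sets. Take the loops with corners in this set. If the holonomies agree, parallel transport from $o$ defines $k$ on the set. Transport along $\ell$ is $1+O(|\ell|^\alpha)$, so $k$ extends to a $C^\alpha$ map. By continuity it solves $dk=kA-A'k$ along every axis segment, hence in distributions. Conversely, the integrated form of this equation is continuous in the transverse variable. If it holds in distributions, it holds on every segment.

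2. Take $1-\alpha<\alpha'<\alpha$. The equation gives $\|k\|_{C^\alpha}\le C+C\|k\|_{C^{\alpha'}}(\|A\|_{\mathcal X}+\|A'\|_{\mathcal X})$. By interpolation, isomorphisms between elements of a bounded set are bounded in $C^\alpha$. They therefore act in a uniformly Lipschitz way, which gives the inclusion. They are also precompact in $C^{\alpha'}$, so classes are closed. The quotient is thus regular and second countable. ∎

By Lusin's separation theorem, a Borel function on $\mathcal A$ which is invariant under isomorphism is a Borel function of these holonomies.

### 1.2 The holomorphic bundle of a rough connection

A *holomorphic frame* for $A\in\mathcal X$ is a local $G^{\mathbb C}$-valued solution $u\in C^\alpha$ of $\bar\partial u+A^{0,1}u=0$.

**Lemma 1.2.** *1. On discs of radius $r=c(1+\|A\|_{\mathcal X})^{-1/\alpha}$ there are holomorphic frames uniformly close to $1$. They define a holomorphic $G^{\mathbb C}$-bundle $\mathcal E(A)$ with the topological class of $P$, which depends only on the isomorphism class of $A$.*

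*2. Fix $A_*\in\mathcal X$. Let $V$ be a space of smooth $(0,1)$-forms representing $H^1(\operatorname{ad}\mathcal E(A_*))$, and let $\mathcal E_v$ be the bundle with operator $\bar\partial+v$. Near $A_*$ there are maps $s(A)\in C^\alpha$ and $v(A)\in V$, holomorphic in $A^{0,1}$ and vanishing at $A_*$, such that $e^{s(A)}$ is an isomorphism from $\mathcal E(A)$ to $\mathcal E_{v(A)}$. The differential of $v$ at $A_*$ is the Dolbeault class.*

*Proof.* After rescaling to the unit disc, $A$ has norm at most $Cr^\alpha\|A\|_{\mathcal X}$. Let $R:C^{\alpha-1}\to C^\alpha$ be a bounded right inverse of $\bar\partial$ on the disc. The inverse function theorem applied to $b\mapsto-(\bar\partial e^{Rb})e^{-Rb}$ gives the frames. Two frames differ by a holomorphic map, by Weyl's lemma.

For the second part, write $A^{0,1}$ in the holomorphic frames of $A_*$. Apply the inverse function theorem to $(s,v)\mapsto e^{-s}\bar\partial e^s+\operatorname{Ad}(e^{-s})v$, with $s$ in a complement of the holomorphic sections. ∎

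The first part and the mean value inequality give, for every holomorphic section $\varphi$ of $K\otimes\operatorname{ad}\mathcal E(A)$,
$$|\varphi(x)|^2\le Cr^{-2}\int_{B(x,r)}|\varphi|^2.\tag{1}$$

### 1.3 Higgs fields

Here, and whenever $J$ appears, $G=U(N)$ with $N\ge2$ and the metric $-\operatorname{Tr}(XY)$, the genus is at least two, and $P$ has degree $d$. We view $\mathcal E(A)$ as a vector bundle with a $C^\alpha$ Hermitian metric $h$.

The moduli space $\mathcal N$ of stable bundles is a connected Kähler manifold of dimension $D=N^2(g-1)+1$, Zariski open in a projective variety. Its cotangent space at $E$ is the space $H^0(K\otimes\operatorname{End}E)$ of *Higgs fields*. Its metric is the $L^2$ product given by the Narasimhan–Seshadri metric $h_0$. A bundle is *very stable* if it has no nonzero nilpotent Higgs field. Such bundles form a non-empty Zariski open subset $\mathcal N^{vs}$ of $\mathcal N$ [La].

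**Definition 1.3.** Let $\mathcal X^s\subset\mathcal X$ be the open set where $\mathcal E(A)$ is stable. For $A\in\mathcal X^s$, let $J(A)$ be the determinant of the $L^2(h)$ product on Higgs fields relative to the $L^2(h_0)$ product. The *horizontal lift* of a smooth vector field $X$ on $\mathcal N$ is
$$X^h(A)=\varphi-\varphi^*,$$
where $\varphi$ is the unique Higgs field such that $-\varphi^*$ has Dolbeault class $X(\mathcal E(A))$.

By Lemma 1.2, the Higgs fields have local bases in $C^\alpha$ depending holomorphically on $A^{0,1}$. So $J$ and $X^h$ are smooth on $\mathcal X^s$. The local flow of $X^h$ commutes with isomorphisms and projects to the flow of $X$.

**Lemma 1.4.** *Let $\mathcal K\subset\mathcal N^{vs}$ be compact, and let $X$ be supported in $\mathcal K$.*

*1. If $\mathcal E(A)\in\mathcal K$, then $\|\varphi\|_{L^2(h)}\ge c\|\varphi\|_{L^2(h_0)}$ for all Higgs fields. In particular $J(A)\ge c$.*

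*2. For $A\in\mathcal A\cap\mathcal X^s$, one has $\|X^h(A)\|_\alpha\le C(1+\|A\|_\alpha)$.*

*3. If $A_j\to A_*$ in $\mathcal X$, with $\mathcal E(A_j)\in\mathcal K$ and $J(A_j)$ bounded, then $\mathcal E(A_*)\in\mathcal K$.*

*Proof.* 1. By Schur's inequality, $|\varphi|_h^2$ dominates the sum of the squared moduli of the eigenvalues of $\varphi$. The integral of this sum does not involve $h$. It is continuous and homogeneous on $T^*\mathcal N$, and over $\mathcal K$ it vanishes only at $\varphi=0$.

2. For the field $\varphi$ of Definition 1.3, Serre duality and the first part give $\|\varphi\|^2_{L^2(h)}\le C\|\varphi\|_{L^2(h_0)}\le C\|\varphi\|_{L^2(h)}$. So $\varphi$ is bounded in $L^2(h)$. Then (1) yields $\sup|\varphi|\le C/r$ and $\int_\ell|\varphi|^2\le C/r$. Therefore
$$\int_\ell|\varphi|\le C\min\big(|\ell|/r,(|\ell|/r)^{1/2}\big)\le C|\ell|^\alpha r^{-\alpha}.$$

3. Along a subsequence, $\mathcal E(A_j)$ is isomorphic to $E_j$, where $E_j\to E\in\mathcal K$ smoothly with the metrics $h_0$. Normalize the isomorphisms $f_j:E_j\to\mathcal E(A_j)$ to have supremum norm one. By Lemma 1.2 and Montel's theorem, they converge along a subsequence to a nonzero holomorphic map $f:E\to\mathcal E(A_*)$.

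The characteristic polynomial maps the Higgs fields of $E$ to $\bigoplus_{i=1}^NH^0(K^i)$, a space of the same dimension. This map is weighted homogeneous and vanishes only at $0$, so it is onto (see also [PP]). Hence some Higgs field $\varphi$ of $E$ has an irreducible characteristic polynomial [BNR].

Extend $\varphi$ to Higgs fields $\varphi_j$ of $E_j$. By the first part and the bound on $J$, the fields $f_j\varphi_jf_j^{-1}$ are bounded in $L^2(h)$. By (1) they have a limit point $\varphi'$, and $f\varphi=\varphi'f$. The kernel of $f$ is thus invariant under $\varphi$, so it is zero. Since the degrees agree, $f$ is an isomorphism. ∎

## 2. The discrete measures

### 2.1 Lifted configurations

Let $(H_c)$ be the random holonomy, and let $p_t,\tilde p_t$ be the heat kernels of $\frac12\Delta$ on $G$ and $\widetilde G$. We use the following facts from [L2], where $\mathbb G$ is any graph whose faces are disks.

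**(a)** Under the measure $\mathbb P_T$, the edge holonomies have a density proportional to $\prod_fp_{T\sigma(f)}(H_{\partial f})$.

**(b)** A *lifted configuration* consists of edge holonomies and of a lift $k_f\in\widetilde G$ of each face holonomy. It has an obstruction class in $\pi_1(G)$. A connection on $P$, trivialized over each face, gives a lifted configuration with the class of $P$. The *lifted law* has density proportional to $\prod_f\tilde p_{T\sigma(f)}(k_f)$ on the configurations of class $z$. It projects to the law of the edge holonomies under $\mathbb P_{T,z}$.

**(c)** The measure $\mathbb P_T$ is a convex combination of the $\mathbb P_{T,z}$ with positive weights.

**(d)** The holonomy around a disk of area $s\le S/2$ has density at most $Cp_{Ts}$, and its lift has density at most $C\tilde p_{Ts}$. A loop of length $l$ satisfies $\mathbb E\,d(1,H)\le Cl$.

### 2.2 Parabolic bundles

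In the rest of this section $G=U(N)$, so that $\widetilde G=\mathbb R\times SU(N)$. In each face choose a point $x_f$ and a coordinate disc of radius $r_f$ centred at $x_f$, with polar coordinates $(r,\theta)$.

Almost surely $k_f=\exp(-Y_f)$ for a unique $Y_f$ such that the eigenvalues of $iY_f$ are distinct and lie in an interval of length less than $2\pi$. The configuration defines a flat connection on $M\setminus\{x_f\}$, equal to $Y_f\,d\theta/2\pi$ in a suitable gauge on each punctured disc.

Fix a smooth increasing function $\beta$ equal to $0$ near $0$ and to $1$ on $[\frac12,\infty)$. Replacing $d\theta$ by $\beta(r/r_f)\,d\theta$ gives a smooth connection $B$ on a bundle of degree $d$. Away from the points $x_f$, it differs from the flat connection by the complex gauge transformation
$$e^{i\gamma(r)Y_f},\qquad|\gamma(r)|\le\log(r_f/r),\tag{2}$$
supported in the discs. So $\mathcal E(B)$ carries a second metric, flat with conical singularities. When $\mathcal E(B)$ is stable, let $J_{\mathbb G}$ be the determinant of Definition 1.3 for this metric. Otherwise set $J_{\mathbb G}=0$.

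Let $y$ be the collection of the spectra of the $Y_f$. For almost every $y$, the corresponding moduli space $\mathcal M_y$ of flat connections is a compact manifold, with its symplectic form $\omega$. We need three classical results about it.

**(e)** It is the Kähler moduli space of stable parabolic bundles with complete flags at the $x_f$ and weights $y/2\pi$. Its tangent vectors are the $L^2$ harmonic forms, and its metric is the $L^2$ metric. On the open set where $\mathcal E(B)$ is stable, the forgetful map $\pi$ to $\mathcal N$ is a holomorphic submersion. The map $\pi^*$ is the inclusion of Higgs fields into parabolic Higgs fields [MS, Bi, TZ].

**(f)** The class $[\omega]$ is the sum of a characteristic class of the family of underlying bundles and of the tautological classes of the flags, weighted by $y$. On a family with constant underlying bundle, it is therefore the sum of the Kirillov classes of the orbits $\mathcal O_f$ of the $Y_f$ [BR, TZ].

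**(g)** Let $k'_f$ be the $SU(N)$ component of $k_f$ and $\mathcal C_f$ its conjugacy class. Let $\rho$ be the Weyl vector of $SU(N)$, and sum over its irreducible representations:
$$W_T=\sum_\lambda(\dim\lambda)^{1-2g}\,\chi_\lambda(e^{2\pi id/N})\,e^{-TS|\lambda+\rho|^2/2}.$$
By Witten's formula [W1], in the form of [AMW, §§3–4], the lifted law modulo gauge is
$$\frac{e^{-TS|\rho|^2/2}}{W_T}\int\frac{\kappa\,\mathrm{Liouv}(\mathcal M_y)}{\prod_f\mathrm{vol}(\mathcal C_f)}\ \vartheta(d\operatorname{Tr}Y)\prod_fp_{T\sigma(f)}(k_f')\,dk_f'.\tag{3}$$
Here $\mathrm{Liouv}$ is the Liouville measure, $\vartheta$ is the law of the traces, and $p$ is the heat kernel of $SU(N)$. The constant $\kappa$ depends only on $N$ and $g$. The Liouville volumes of classes and orbits satisfy $\mathrm{vol}(\mathcal C_f)=j(Y_f)\,\mathrm{vol}(\mathcal O_f)$, where $j$ is the square root of the Jacobian of the exponential map.

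We set $\operatorname{Vol}=\kappa\,\mathrm{Liouv}(\mathcal N)$. If $N$ and $d$ are coprime, the same formula gives $\operatorname{Vol}(\mathcal N)=W_0$.

### 2.3 The weighted measure

Let $\mu_{\mathbb G}$ be the lifted law multiplied by $J_{\mathbb G}$. Given a vector field $X$ on $\mathcal N$, lift it to each $\mathcal M_y$ orthogonally to the fibres of $\pi$. By (e), this lift is given by Definition 1.3 with the conical metric.

**Proposition 2.1.** *1. If $X$ preserves $\operatorname{Vol}$, the local flow of its lift preserves $\mu_{\mathbb G}$.*

*2. As the largest area of a face tends to zero, $\pi_*\mu_{\mathbb G}\le(1+o(1))\operatorname{Vol}/W_T$.*

*Proof.* Let $k$ be the complex dimension of the fibres and $\Omega$ the Liouville form of $\mathcal N$. By (e), $J_{\mathbb G}$ is the normal Jacobian of $\pi$, so that
$$J_{\mathbb G}\,\mathrm{Liouv}(\mathcal M_y)=\pi^*\Omega\wedge\omega^k/k!\,.\tag{4}$$

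1. Let $\hat X$ be the lift. The form $\iota_{\hat X}\omega$ vanishes on the fibres, so its product with $\pi^*\Omega$ is zero. The contraction of (4) with $\hat X$ is therefore $\pi^*(\iota_X\Omega)\wedge\omega^k/k!$, which is closed.

2. We bound the volume of the fibre over $E$. This fibre is the set of stable points in the product $\mathrm{Fl}$ of the flag manifolds of the spaces $E_{x_f}$.

Unstable parabolic bundles have codimension at least two among all parabolic bundles. Indeed, by Riemann–Roch, the parabolic homomorphisms from a destabilizing subbundle to the quotient form a sheaf of negative degree with $h^1\ge g$. Hence, for generic $E$, the fibre has a complement of codimension at least two in $\mathrm{Fl}$.

The form $\omega$ then extends to a closed positive current on $\mathrm{Fl}$ [Ha], whose class is the Kirillov class by (f). The top power of the absolutely continuous part of a positive current in a Kähler class has mass at most the volume of the class [Bo]. So the fibre has volume at most $\prod_f\mathrm{vol}(\mathcal O_f)$. By (3) and (4),
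$$\pi_*\mu_{\mathbb G}\le\frac{e^{-TS|\rho|^2/2}}{W_T}\prod_f\Big(\int_{SU(N)}\frac{p_{T\sigma(f)}}{j}\Big)\operatorname{Vol}.$$
The function $1/j$ is integrable, and near the identity it equals $1+N|Y|^2/24+O(|Y|^4)$. Therefore
$$\int p_t/j=1+tN(N^2-1)/24+o(t)=e^{t|\rho|^2/2+o(t)}.$$
The product cancels the exponential factor in the limit. ∎

## 3. The continuous measures

In this section $G$ is again any compact connected group.

### 3.1 The random connection

**Theorem 3.1.** *Let $P$ have class $z$. Under $\mathbb P_{T,z}$ there is a random connection $A\in\mathcal A$, measurable with respect to $H$, whose holonomy along each loop at $o$ made of axis segments is almost surely $H_c$. It is unique up to isomorphism. The bundle $\mathcal E=\mathcal E(A)$ depends neither on $\alpha$ nor on the charts.*

*Proof.* Uniqueness is Lemma 1.1. The construction below involves neither $\alpha$ nor the charts, which gives the last assertion. By (c) we may work under $\mathbb P_T$ until the last step.

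Cut each triangle of a smooth triangulation with vertex $o$ into three quadrilaterals. Parametrize them by the unit square, compatibly along the edges. Let $\mathbb G_n$ be the $n$-th dyadic subdivision and $\mathcal F_n$ the $\sigma$-field of its holonomies. Put
$$\varepsilon=2^{-n},\qquad q_n=\sqrt T\,n\varepsilon.$$
Let $\Omega_m$ be the event that, for all $n\ge m$, all face holonomies of $\mathbb G_n$ are within $q_n$ of $1$. By (d), $\mathbb P_T(\Omega_m)\to1$. We fix a large $m$ and construct $A$ on $\Omega_m$. The constants of Steps 1 to 3 are uniform for bounded $T$.

*Step 1: interpolation.* Suppose that the bottom, top, left and right sides of a square of side $\varepsilon$ have holonomies $e^{-a_b},e^{-a_t},e^{-a_l},e^{-a_r}$. If $x,y\in[0,\varepsilon]$ are its coordinates, these are the holonomies of the form
$$\varepsilon^{-2}\big[((\varepsilon-y)a_b+ya_t)\,dx+((\varepsilon-x)a_l+xa_r)\,dy\big].$$

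In each face of $\mathbb G_m$, choose frames at the corners so that three of the $a_e$ vanish, and take this form. Glue adjacent faces by the map which intertwines their parallel transports along the common edge. We obtain a piecewise smooth connection $A_m$, with the right holonomies on $\mathbb G_m$, on a bundle which we identify with a smooth one. All these choices are $\mathcal F_m$-measurable.

We now choose frames at the new vertices of each subdivision. At the midpoint of an edge $e$, we give both halves the value $a_e/2$. At the centre of a face, we give the same small value to the two horizontal half-edges. Interpolation defines $A_{n+1}$. In each face $f$ of $\mathbb G_n$, the difference $b_n=A_{n+1}-A_n$ has zero tangential boundary values. It is the interpolation of four numbers $\delta_f\in\mathfrak g^4$ carried by the interior edges.

*Step 2: one subdivision.* Let $u_n=\max|a_e|$ at level $n$. Let $Y$ be the logarithm of the holonomy around $f$, and $Y_1,\dots,Y_4$ those of lassos around its four subfaces, all based at one corner. The circulation of $A_n$ around a subface is a quarter of its circulation around $f$. The four circulations and the condition at the centre determine $\delta_f$. By the Campbell–Hausdorff formula,
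$$\delta_f=\Lambda\big((Y_i-Y/4)_i\big)+O\big((u_n+q_n)^2\big)$$
for a fixed linear map $\Lambda$. Hence $u_{n+1}\le u_n/2+Cq_n+C(u_n+q_n)^2$. Since $u_m\le q_m$, induction gives $u_n\le Cnq_n$ when $m$ is large.

Set $\delta_f=0$ if some $|Y_i|$ exceeds $q_{n+1}$, and stop the construction after that level. This changes nothing on $\Omega_m$.

By (a), the $\delta_f$ are independent given $\mathcal F_n$. The $e^{Y_i}$ are distributed as independent heat kernel variables conditioned to have product $e^Y$. Near the identity, $p_t(e^Y)$ is a Gaussian density times $1+O(|Y|^2+t)$. Linearizing the constraint changes the exponents by $O(q_n^3/T\varepsilon^2)$.

So, on the set where all $|Y_i|\le q_{n+1}$, the conditional density is $1+O(n^3\varepsilon)$ times that of independent Gaussian variables conditioned to have sum $Y$. These have means $(\frac14+O(\varepsilon))Y$ and leave this set with probability at most $Ce^{-cn^2}$. It follows that
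$$|\delta_f|\le C\sqrt T\,n\varepsilon,\qquad\big|\mathbb E[\delta_f\mid\mathcal F_n]\big|\le C\sqrt T\,n^4\varepsilon^2.$$

*Step 3: summation.* Let $\ell$ be an arc of bounded length whose intersection with each face of $\mathbb G_n$ has length $O(\varepsilon)$. Passing to the trivialization of a chart conjugates $b_n$ by an $\mathcal F_m$-measurable Lipschitz function. Thus, given $\mathcal F_n$, the integral $\int_\ell b_n$ is a sum of independent terms bounded by $C\sqrt T\,n|\ell\cap f|$. By Hoeffding's inequality, outside probability $Ce^{-cn^2}$,
$$\Big|\int_\ell b_n\Big|\le C\sqrt T\,n^4\min\big(|\ell|,(\varepsilon|\ell|)^{1/2}\big)\le C\sqrt T\,n^4\varepsilon^{1-\alpha}|\ell|^\alpha.\tag{5}$$
We have $|b_n|=O(\sqrt T\,n)$ and $|db_n|=O(\sqrt T\,n/\varepsilon)$. By Stokes' formula, it is enough to check (5) on an $\varepsilon^3$-net of axis segments. It therefore holds for all of them at once outside probability $C^ne^{-cn^2}$, with an $\mathcal F_m$-measurable constant. The same is true of all subarcs of a given arc. So $A_n$ converges almost surely in $\mathcal A$ to a limit $A$.

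*Step 4: holonomies.* Let $c$ be a loop made of axis segments. Beside each segment, at a distance of order $2^{-k}$, choose a simple path of $\mathbb G_k$. Together with the segment and two short arcs, it bounds a disk of area $O(2^{-k})$. Join these paths by boundedly many edges into a loop $c_k$ at $o$.

The loops $c$ and $c_k$ differ by a bounded number of lassos. Each of them bounds a disk of area $O(2^{-k})$ or has length $O(2^{-k})$. By (d), $H_{c_k}\to H_c$ in probability. For fixed $l$, the holonomy of $A_l$ along $c_k$ tends to its holonomy along $c$, because $A_l$ has bounded curvature.

The estimate (5) applies to the pieces of $c_k$ for all $n<k$, uniformly in $k$. By the continuity of Young equations, the holonomies of $A_k$ and $A_l$ along $c_k$ are close in probability when $l$ is large, uniformly in $k\ge l$. The first of them is $H_{c_k}$. Hence $A$ has holonomy $H_c$ along $c$.

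*Step 5: the class.* By Lemma 1.1, different values of $m$ give isomorphic connections. By (b), the class of the bundle is that of the configuration on $\mathbb G_m$ with all lifts close to $1$. Under the lifted law of class $z$, all lifts are close to $1$ with probability tending to one, by (d). So the class is $z$ almost surely under $\mathbb P_{T,z}$. ∎

For $G=U(N)$, let $B_n$ be the connection of Section 2.2 for $\mathbb G_n$. We take for $x_f$ the centre of $f$, and $r_f=c\varepsilon$.

**Lemma 3.2.** *With probability tending to one, $|Y_f|\le q_n$ for all faces of $\mathbb G_n$. In suitable gauges, $B_n\to A$ in $\mathcal X$ in probability.*

*Proof.* The first assertion follows from (d). On $\Omega_m$ we have $|A_n|\le Cn^2$. In a face $f$, put $\beta_f=\beta(r/r_f)\,d\theta/2\pi$. The forms $A_n$ and $Y_f\beta_f$ have the same boundary holonomy from a corner, for the appropriate conjugate $Y_f$.

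The gauge transformation which identifies them on $\partial f$ extends to $f$ as $1+O(n^2\varepsilon)$, with gradient $O(n^2)$. In the resulting gauge, $b=B_n-A_n$ has zero tangential boundary values, and
$$|b|\le Cn^2,\qquad db=Y_f\,(d\beta_f-\varepsilon^{-2}dx\wedge dy)+O(n^4).$$
The two forms in the bracket have mass one, and their barycentres differ by $O(\varepsilon^2)$. By Stokes' formula, each component of $b$ has integral $O(n^4\varepsilon^3)$ over $f$. Against a normalized test function at scale $\lambda$, the form $b$ is therefore $O(n^4\min(1,\varepsilon/\lambda))$. So $\|b\|_{\mathcal X}=O(n^4\varepsilon^{1-\alpha})$. ∎

### 3.2 Almost sure stability

Choose two disjoint closed squares $Q_1,Q_2$, away from $o$, inside one rectangle, and arrange that the other rectangles do not meet them. Transport the frame from $o$ to the lower left corner of $Q_1$, along a path avoiding the open squares. Continue up the left side and then along horizontal lines. This gives a continuous frame $\tau_1$ over $Q_1$, which depends continuously on $A\in\mathcal A$. Define $\tau_2$ over $Q_2$ in the same way, with the two coordinates exchanged.

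A *shift* is a pair $\eta=(\eta_1,\eta_2)$ of smooth $\mathfrak g$-valued functions compactly supported in the open squares. Set
$$A^\eta=A+\operatorname{Ad}(\tau_1)\eta_1\,dy+\operatorname{Ad}(\tau_2)\eta_2\,dx.$$
Shifts do not change the frames $\tau_i$, so they act additively.

**Lemma 3.3.** *1. Let $\mathcal S$ be a finite-dimensional space of shifts. On an extension of the probability space, there is a non-degenerate Gaussian vector $\xi\in\mathcal S$ which is independent of the holonomies of $A^{-\xi}$.*

*2. For every $A\in\mathcal A$, the real linear map sending $\eta$ to the Dolbeault class of $(A^\eta-A)^{0,1}$ is onto $H^1(\operatorname{ad}\mathcal E(A))$.*

*Proof.* 1. Write $Q_1=[x_0,x_1]\times[y_0,y_1]$. Let $\mathcal W(x,y)$ be the mass of $[x_0,x]\times[y_0,y]$ for a $\mathfrak g$-valued white noise of intensity $T\sigma$. Solve the Stratonovich equations $d_yU=-d_y\mathcal W(x,y)\circ U$. By [Dr, GKS], on any rectangular grid of $Q_1$, these solutions have the law of the vertical holonomies in the frame $\tau_1$ under the density $\prod_{f\subset Q_1}p_{T\sigma(f)}$. The same holds for $Q_2$.

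In (a), the remaining factors involve the squares only through their boundary edges. So under $\mathbb P_T$ the holonomies can be coupled with two noises as follows. Given everything outside the open squares, the noises are independent white noises, conditioned only on $\mathcal W(x_1,\cdot)$ and its analogue for $Q_2$.

Adding $\int_{y_0}^y\eta_1(x,y')\,dy'$ to $\mathcal W$ is a Cameron–Martin translation which fixes $\mathcal W(x_1,\cdot)$. It replaces $U$ by $UU'$, where $\partial_yU'=-(U^{-1}\eta_1U)U'$. The same variation of constants formula gives the parallel transport of $A^\eta$. Thus shifts of $A$ correspond to translations of the noises.

Let $\xi$ be the component of the noises along $\mathcal S$. It is independent of their orthogonal component and of everything outside the open squares. By Fubini's theorem, the holonomies of $A^{-\xi}$ are almost surely functions of these two data. Finally, $\mathbb P_{T,z}$ is $\mathbb P_T$ conditioned on the class of the bundle, and this class is a function of $A^{-\xi}$.

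2. Otherwise, by Serre duality, some nonzero $\varphi\in H^0(K\otimes\operatorname{ad}\mathcal E(A))$ satisfies $\operatorname{Re}\int\langle\varphi\wedge(A^\eta-A)\rangle=0$ for all $\eta$. Here $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the metric. Write $\varphi=\phi\,(dx+i\,dy)$ in a unitary frame. Then $\phi\in i\mathfrak g$ on $Q_1$ and $\phi\in\mathfrak g$ on $Q_2$.

The holomorphic function $\langle\phi,\phi\rangle$ is real and non-positive on $Q_1$, so it is constant on the rectangle. It is non-negative on $Q_2$, so it is zero. Hence $\phi$ vanishes on $Q_1$, and $\varphi=0$. ∎

**Theorem 3.4.** *Under $\mathbb P_{T,z}$, the bundle $\mathcal E$ lies almost surely in the open Harder–Narasimhan stratum. If $g\ge2$, it is almost surely stable, and its law is absolutely continuous with respect to the symplectic volume of the moduli space. The connection $A$ is then the image, by a complex gauge transformation of class $C^\alpha$, of a smooth connection with constant central curvature, which is unique up to isomorphism.*

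*Proof.* Consider the family $(\mathcal E_v)$ of Lemma 1.2. The other strata have positive codimension in it [AB]. For $g\ge2$, the non-stable bundles form a proper analytic subset, and the classifying map of the stable ones is a submersion in orbifold charts [Ra].

Call a connection *bad* if its bundle is outside the open stratum. For $g\ge2$, call it bad also if its bundle is not stable or lies in a given null subset of the moduli space. Bad bundles form a Lebesgue null set near the origin of each $V$.

Let $(\mathcal S_k)$ be increasing finite-dimensional spaces of shifts with dense union. Let $\mathcal R_k$ be the set of connections at which the map of Lemma 3.3 is onto when restricted to $\mathcal S_k$. These sets cover $\mathcal A$.

Fix a connection $A'$. At every $\eta\in\mathcal S_k$ such that $A'^\eta\in\mathcal R_k$, the coordinate $v$ centred at $A'^\eta$ is a submersion in $\eta$. So the set of $\eta$ for which $A'^\eta$ is bad and belongs to $\mathcal R_k$ is null. Taking $A'=A^{-\xi}$ shows that $A$ is almost surely not a bad element of $\mathcal R_k$. This holds for all $k$.

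The last assertion is the theorem of [NS, Ra] applied to $\mathcal E$. ∎

## 4. The law of the random bundle

From now on $G=U(N)$ with $N\ge2$, the genus is at least two, and expectations are taken under $\mathbb P_{T,d}$.

**Theorem 4.1.** *For every $T>0$ and every degree $d$, there is a constant $c_T$ with $0<c_T\le1/W_T$ such that, for every Borel set $\mathcal Z\subset\mathcal N$,*
$$\mathbb E\big[J(A)\,\mathbf 1_{\{\mathcal E\in\mathcal Z\}}\big]=c_T\operatorname{Vol}(\mathcal Z).$$

Let $\mu$ be the law of the isomorphism class of $A$, multiplied by $J$. Let $\nu$ be the image of $\mu$ on $\mathcal N$.

### 4.1 Passing to the limit

Write $J_n=J_{\mathbb G_n}$. Let $\mu_n$ be the restriction of $\mu_{\mathbb G_n}$ to the configurations with all $|Y_f|\le q_n$. This restriction involves only $y$, so Proposition 2.1 applies to $\mu_n$.

Suppose that $B_n$ stays in a bounded subset of $\mathcal X$. By (1) and (2), the conical and smooth norms of a Higgs field satisfy
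$$\big|\,\|\varphi\|^2_{\rm con}-\|\varphi\|^2\big|\le C\|\varphi\|^2\sum_f\int_{\{r<r_f\}}\big((r_f/r)^{Cq_n}-1\big)\le Cq_n\|\varphi\|^2.\tag{6}$$
In particular $J_n/J(B_n)\to1$ uniformly. By Lemma 3.2 and Theorem 3.4, $J_n\to J(A)$ and $\mathcal E(B_n)\to\mathcal E$ in probability. Fatou's lemma and Proposition 2.1 now give
$$\nu\le\operatorname{Vol}/W_T.\tag{7}$$
The measure $\operatorname{Vol}$ is finite [W1, AMW], so $\mu$ is finite.

Fix a vector field $X$ which preserves $\operatorname{Vol}$. We assume that its support $\mathcal K$ is compact in $\mathcal N^{vs}$ and lies in a chart whose coordinates $m_1,\dots,m_D$ are rational functions. Let $\Psi_t$ be the flow of $X^h$, and $\mathcal D_t\subset\mathcal X^s$ its open domain.

**Lemma 4.2.** *For all $t\in\mathbb R$ and every Borel set $\mathcal Y$ of isomorphism classes, $\mu(\mathcal D_t\cap\Psi_t^{-1}\mathcal Y)\le\mu(\mathcal Y)$.*

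*Proof.* We first compare the discrete flow with $\Psi_t$. Consider a configuration with all $|Y_f|\le q_n$, whose connection $B$ is, in some gauge, close to a given compact subset of $\mathcal X^s$. The velocity of the flat connection under the discrete flow is a closed form $a$, given by Definition 1.3 with the conical metric. By (1), (2) and (6), $|a|\le C(r_f/r)^{Cq_n}$ in the discs. Since $q_n\log\varepsilon\to0$, we also have $a=X^h(B)+o(1)$ uniformly outside the small discs $\{r<\varepsilon^2/2\}$.

In the disc around $x_f$, the form $a$ is the covariant differential of $\zeta=\int_0^ra(\partial_r)\,dr$, and $|\zeta|\le Cr(r_f/r)^{Cq_n}$. So in this disc the flat connection moves by an infinitesimal gauge transformation. Let $\chi(r)$ increase from $0$ to $1$ on $[\varepsilon^2/2,\varepsilon^2]$. Up to gauge, the velocity $\dot B$ of $B$ equals $a$ outside the discs, and inside them
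$$\dot B=d_B(\chi\zeta)=\chi a+\zeta\,d\chi+\chi(\beta-1)[Y_f,\zeta]\,\frac{d\theta}{2\pi}.$$
The last term is $O(q_n)$. The middle term is bounded and supported on a set of total area $O(\varepsilon^2)$. Hence $\dot B-X^h(B)$ tends to zero uniformly in every $L^p$ with $p<\infty$, and therefore in $C^{\alpha-1}$.

Integrating the infinitesimal gauge transformations, we may lift the discrete trajectory to a path with exactly this velocity. The discrete flow exists as long as the bundle is stable, since $\mathcal M_y$ is compact. By Lemma 3.2 and Gronwall's lemma, on the event $A\in\mathcal D_t$ the discrete flow exists up to time $t$ with probability tending to one, and carries $B_n$ to a connection which converges to $\Psi_tA$.

Now let $\mathcal Y$ be open. Let $\mathcal Y'$ be a finite union of sets $[B(A_i,\delta_i)]$, where each $[B(A_i,2\delta_i)]$ lies in $\mathcal Y\cap\mathcal X^s$ and $J$ is bounded on it. By Fatou's lemma and the invariance of $\mu_n$,
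$$\mu(\mathcal D_t\cap\Psi_t^{-1}\mathcal Y')\le\liminf_n\mu_n(B_n\in\mathcal Y')\le\mu(\overline{\mathcal Y'})\le\mu(\mathcal Y).$$
The second inequality holds because $J_n$ is bounded on $\{B_n\in\overline{\mathcal Y'}\}$, by (6). The third is Lemma 1.1. The sets $\mathcal Y'$ exhaust $\mathcal Y\cap\mathcal X^s$. Borel sets follow by outer regularity. ∎

### 4.2 An integrability estimate near unstable bundles

The function $J$ is unbounded near unstable bundles. We show that its derivative along the flow is nevertheless locally integrable.

**Lemma 4.3.** *Every $A_*\in\mathcal A$, stable or not, has a neighbourhood $\mathcal U$ in $\mathcal A$ such that*
$$\mathbb E\big[J\,|X^h\log J|\,\mathbf 1_{[\mathcal U]}(A)\big]<\infty.$$

*Proof.* We use the coordinates $(s,v)$ of Lemma 1.2 near $A_*$, with $v$ in a small closed ball $V_0$. The integrand vanishes unless $\mathcal E_v\in\mathcal K$, which we assume. The family $(\mathcal E_v)$ is locally induced from a Quot scheme. So its classifying map is meromorphic, and the $m_i$ are meromorphic functions of $v$. Fix a basis $(e_a)$ of $V$ and write
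$$\Theta=dm_1\wedge\dots\wedge dm_D=\sum_I\Theta_I\,dv^I.$$

*Step 1: a formula for $J$.* Let $\mathrm{pr}$ be a projection onto the image of $\bar\partial$ acting on sections of $K\otimes\operatorname{End}\mathcal E_0$. The map
$$\varphi\mapsto\Big(\mathrm{pr}\,(\bar\partial+v)\varphi,\ \big(\textstyle\int\operatorname{Tr}\varphi\wedge e_a\big)_a\Big)$$
is an isomorphism at $v=0$ by Serre duality, hence also for small $v$. Let $e^a(v)$ be the sections with first component zero which are dual to the $e_a$. They are linearly independent and holomorphic in $v$.

The Higgs field of $\mathcal E_v$ which represents $dm_i$ is $\sum_a(\partial m_i/\partial v_a)\,e^a(v)$. Transporting it to $\mathcal E(A)$ by $e^{-s(A)}$, we get
$$J(A)=R(m)\sum_{I,I'}\Gamma_{II'}(A)\,\Theta_I\overline{\Theta_{I'}}.$$
Here $R$ is smooth and positive near $\mathcal K$. The Gram matrix $\Gamma(A)$ is smooth in $A\in\mathcal X$ and uniformly positive definite near $A_*$. In particular $J\asymp|\Theta|^2$.

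*Step 2: a pointwise bound.* Consider the $D$-dimensional space of adjoints of Higgs fields of $\mathcal E(A)$, with its $L^2$ norm. It contains $(X^h)^{0,1}$. By (1), the differential of $v$ is bounded on it. On this space the forms $dm_i$ are a basis of the dual, and their Gram determinant is comparable to $|\Theta|^2$. The numbers $dm_i(X^h)$ are bounded. By Cramer's rule, every holomorphic function $F$ of $v$ satisfies
$$|dF(X^h)|\le\frac C{|\Theta|}\sum_i\Big|dF\wedge\bigwedge_{j\ne i}dm_j\Big|.$$
By Lemma 1.4, $X^h$ is bounded in $\mathcal X$ near $A_*$. So differentiating $R$ and $\Gamma$ contributes $O(1)$ to $X^h\log J$. Taking $F=\Theta_I$, we obtain
$$J\,|X^h\log J|\le C\,\Phi(v),\qquad\Phi=|\Theta|^2+\sum_{I,i}\Big|d\Theta_I\wedge\bigwedge_{j\ne i}dm_j\Big|.$$

*Step 3: $\Phi$ is integrable on $\{v\in V_0:\mathcal E_v\in\mathcal K\}$.* By Hironaka's theorem, there is a proper modification on which the classifying map is holomorphic and the fractional ideal generated by the $\Theta_I$ is locally generated by a monomial in coordinates $w_l$. We work near the preimage of $\mathcal K$ over $V_0$, which is compact. There the $m_j$ are holomorphic, so $\Theta$ pulls back to a bounded form. The form
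$$\Xi=|\Theta|^{-1}d\Theta_I\wedge\bigwedge_{j\ne i}dm_j$$
pulls back to a form with coefficients $O(\sum_l|w_l|^{-1})$.

For a $(D,0)$-form $\Xi$, the measure $|\Xi|^2dv$ is a constant multiple of $\Xi\wedge\bar\Xi\wedge\omega_V^{\dim V-D}$, where $\omega_V$ is the Euclidean Kähler form. The form $\omega_V$ pulls back smoothly. With $|w|=\prod_l|w_l|$, we have
$$|\Theta|\,|\Xi|\le|w|^{-1}|\Theta|^2+|w|\,|\Xi|^2.$$
Both $|w|^{-1}$ and $|w|\sum_l|w_l|^{-2}$ are locally integrable. This proves the claim.

*Step 4: the expectation.* Choose a finite-dimensional space $\mathcal S$ of shifts on which the map of Lemma 3.3 is onto at $A_*$. We take $\mathcal S$ and its norm invariant under $\operatorname{Ad}G$, so that the choice of frame at $o$ plays no role.

The frames $\tau_i$ are continuous in the connection. Hence there are $\delta>0$ and a neighbourhood $\mathcal U$ of $A_*$ with the following property. For every $A'\in\mathcal U$, the map $\eta\mapsto v(A'^\eta)$ on the ball of radius $\delta$ is $C^1$-close to a fixed surjective linear map. It therefore sends Lebesgue measure to at most $C$ times Lebesgue measure on $V_0$.

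Condition on $A^\circ=A^{-\xi}$, and cover $\mathcal S$ by a lattice of balls of radius $\delta/2$. Suppose that such a ball contains a point $\eta$ with $(A^\circ)^\eta\in[\mathcal U]$. It then lies in the ball of radius $\delta$ around $\eta$. By Steps 2 and 3, its contribution to the expectation is at most $C\int\Phi$ times the maximum of the Gaussian density on it. These maxima are summable, and the bound does not depend on $A^\circ$. ∎

### 4.3 Proof of Theorem 4.1

We first show that the flow is almost surely defined for all times. Let $A\in\mathcal A\cap\mathcal X^s$, and suppose that $A_t=\Psi_tA$ exists only for $t<t_*<\infty$. The bundles $\mathcal E(A_t)$ then stay in $\mathcal K$.

By the second part of Lemma 1.4 and Gronwall's lemma, $A_t$ converges in $\mathcal A$ to a limit $A_*$. This limit is not in $\mathcal X^s$, since the flow would otherwise continue. By the third part, $J(A_t)\to\infty$.

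Cover the separable space $\mathcal A$ by countably many open sets $\mathcal U_j$ given by Lemma 4.3. If $A_*\in\mathcal U_j$, then
$$\int_0^{t_*}|X^h\log J|(A_t)\,\mathbf 1_{[\mathcal U_j]}(A_t)\,dt=\infty.$$
On the other hand, by Lemmas 4.2 and 4.3, for every $j$ and $L$,
$$\int\mu(dA)\int_0^{t_*\wedge L}|X^h\log J|(A_t)\,\mathbf 1_{[\mathcal U_j]}(A_t)\,dt\le L\,\mathbb E\big[J\,|X^h\log J|\,\mathbf 1_{[\mathcal U_j]}\big]<\infty.$$
Hence $t_*=\infty$ almost surely. The same applies to $-X$.

Let $\psi_t$ be the flow of $X$. Lemma 4.2 now gives $\nu(\psi_t^{-1}\mathcal Z)\le\nu(\mathcal Z)$ for all $t\in\mathbb R$ and all $\mathcal Z$. So $\nu$ is invariant under $\psi_t$.

Near any point of $\mathcal N^{vs}$, take Darboux coordinates. Each constant vector field agrees near this point with an admissible Hamiltonian field $X$. Thus $\nu$ is locally invariant under translations, and is locally a constant multiple of $\operatorname{Vol}$. The set $\mathcal N^{vs}$ is connected, and its complement is null for $\operatorname{Vol}$, hence for $\nu$ by (7). Therefore $\nu=c_T\operatorname{Vol}$. We have $c_T>0$ because $J>0$, and $c_T\le1/W_T$ by (7). ∎

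### 4.4 The density and the zero temperature limit

**Corollary 4.4.** *1. The law of $\mathcal E$ is equivalent to $\operatorname{Vol}$, with density $c_T/\mathbb E[J\mid\mathcal E]$. This density is bounded on compact subsets of $\mathcal N^{vs}$.*

*2. If $N$ and $d$ are coprime, then as $T\to0$ the law of $\mathcal E$ converges in total variation to $\operatorname{Vol}/\operatorname{Vol}(\mathcal N)$, and $c_TW_T\to1$.*

*Proof.* The first part follows from Theorem 4.1 and Lemma 1.4.

For the second, we show that $J\to1$ in probability. The function $J$ depends only on the projection of the holonomy to $PU(N)$. This projection follows the Yang–Mills measure of $PU(N)$ in the class $z=d\bmod N$. For this group, the series $\sum_\lambda(\dim\lambda)^{2-2g}$ converges and $W_T\to W_0>0$. By the character expansion, the constant in the density bound of (d) under $\mathbb P_T$ is uniform for $T\le1$, and so is a bound $\mathbb P_{T,z}\le C\,\mathbb P_T$. Hence the events $\Omega_m$ have probability tending to one uniformly in $T\le1$.

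Fix $m$ and let $T\to0$. On $\Omega_m$, the local forms of $A_m$ are $O(\sqrt T)$, and its gluing maps are within $O(\sqrt T)$ of constants. So in suitable gauges $A_m$ approaches a compact set of flat connections. By (5), $\|A-A_m\|_\alpha=O(\sqrt T)$ outside an event whose probability is small when $m$ is large. In the coprime case, flat $PU(N)$ connections of class $z$ come from stable bundles. The function $J$ is continuous near them and equals $1$ on them. So $J\to1$ in probability.

For all $\delta\in(0,1)$ and all Borel sets $\mathcal Z$, Theorem 4.1 gives
$$\mathbb P_{T,d}(\mathcal E\in\mathcal Z)\le\frac{\operatorname{Vol}(\mathcal Z)}{(1-\delta)W_T}+\mathbb P_{T,d}(J<1-\delta).$$
Since $W_T\to\operatorname{Vol}(\mathcal N)$, this proves convergence in total variation. Finally $c_T\operatorname{Vol}(\mathcal N)=\mathbb E[J]\ge1-o(1)$, and $c_TW_T\le1$. ∎
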